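\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\def \k{\Bbbk}
\def \id{\operatorname{id}}
\def \M{\mathscr{M}}
\def \cf{\operatorname{cf}}
\def \gr{\operatorname{gr}}
\def \CoT{\operatorname{CoT}}
\def \Hom{\operatorname{Hom}}
\def \End{\operatorname{End}}
\def \ev{\operatorname{ev}}
\def \coev{\operatorname{coev}}
\def \im{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Coquasi-antipodes and the coradical]{The coradical determines the kernel and the image of a coquasi-antipode}
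\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we compute the kernel and the image of the coquasi-antipode $S$ of an arbitrary coquasi-Hopf algebra $H$ from its restriction to the coradical $H_0$. The kernel is the ideal generated by $H_0\cap\ker S$ in the Drinfeld twist of $H$, and the image is the union of the wedge powers of $S(H_0)$. Moreover, $S$ is injective, surjective or bijective exactly when $S(H_0)\subseteq H_0$, $S(H_0)\supseteq H_0$ or $S(H_0)=H_0$, respectively. This strengthens the bijectivity theorem of Yu and Zhen and removes its hypothesis. We then prove that a coquasi-antipode defined on the coradical of a coquasi-bialgebra always extends, and we determine all base subalgebras over which the embedding theorem of Yu and Zhen holds: the smallest one is generated by $H_0+S(H_0)$. The summand $S(H_0)$ cannot be omitted, since over every field we construct a Hopf algebra in which the subalgebra generated by the coradical has no antipode.
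\end{abstract}
\maketitle

\section{Introduction}
The antipode $S$ of a Hopf algebra $H$ need not be bijective \cite{Tak71a}, or even injective \cite{Tak71b}. It can be injective without being surjective \cite{Nic78b}, and surjective without being injective \cite{Sch00}. Such behaviour can be excluded by ring-theoretic finiteness conditions, as in \cite{Skr06,Sci26}, or by conditions on the coradical $H_0$. In the second direction, Radford \cite[Corollary 3.6]{Rad77} proved that $S$ is bijective when $H_0$ is a Hopf subalgebra, and Chirv\u{a}situ \cite[Proposition 2.7]{Chi10} proved that $S$ is surjective when $H_0\subseteq S(H)$. The position of $S(H_0)$ also matters in structure theory. Andruskiewitsch and Cuadra \cite{AC13} filtered $H$ by the wedge powers of the subalgebra generated by $H_0$, and showed that this \textit{standard filtration} is a Hopf algebra filtration provided that
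\begin{equation}\label{eq:hyp}
S(H_0)\subseteq H_0 .
\end{equation}

Recently, Yu and Zhen \cite{YZ26} carried these ideas over to coquasi-Hopf algebras. Let $H_{[0]}$ be the smallest coquasi-Hopf subalgebra containing $H_0$, and let $H_{[n+1]}=H_{[0]}\wedge H_{[n]}$. Assuming \eqref{eq:hyp}, they obtained an embedding of graded coquasi-Hopf algebras
\begin{equation}\label{eq:psi}
\psi:\gr H\hookrightarrow \CoT_{H_{[0]}}(H_{[1]}/H_{[0]})
\end{equation}
\cite[Theorem 3.7]{YZ26}. Combining it with a rigidity theorem of Etingof--Penneys and Shimizu--Yadav \cite{EP26,SY26}, they deduced, still under \eqref{eq:hyp}, that $S$ is bijective if and only if $S|_{H_{[0]}}$ is \cite[Theorem 3.10]{YZ26}. This criterion gives no information when $H=H_{[0]}$. One would like to know whether $H_0$ itself controls $S$, and what happens when \eqref{eq:hyp} fails.

In this paper, we answer both questions for every coquasi-Hopf algebra over every field. Let $H^f$ be the twist of $H$ by Drinfeld's twist $f$; for a Hopf algebra, $H^f=H$. Our main result (see Theorem \ref{thm:main}) states that
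\begin{equation}\label{eq:main}
\ker S=\text{the ideal of $H^f$ generated by }H_0\cap\ker S,
\qquad
S(H)=\bigcup_{n\geq1}S(H_0)^{\wedge n}.
\end{equation}
It is accompanied by the following criteria (see Theorem \ref{thm:criteria}):
\begin{align*}
S\text{ is injective}&\iff S(H_0)\subseteq H_0,\\
S\text{ is surjective}&\iff S(H_0)\supseteq H_0,\\
S\text{ is bijective}&\iff S(H_0)=H_0.
\end{align*}
Thus \eqref{eq:hyp}, which appears in \cite{AC13,YZ26} as a consequence of injectivity, is equivalent to it. The bijectivity theorem of \cite{YZ26} follows with no hypothesis, and separately for injectivity and surjectivity. As an application, $S$ is bijective whenever $H$ has finitely many simple comodules in each dimension (see Corollary \ref{cor:bij}). For Hopf algebras the surjectivity criterion is Chirv\u{a}situ's, whose proof uses faithful flatness. We have not found the formulas \eqref{eq:main} in the literature, even for Hopf algebras.

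We next turn to the embedding theorem. We first show that a coquasi-antipode given on the coradical of a coquasi-bialgebra extends to the whole of it (see Theorem \ref{thm:extension}). For bialgebras this is Takeuchi's lemma \cite{Tak71a}, but a coquasi-antipode is not a convolution inverse, and a different argument is needed. We then let $K$ be any coquasi-subbialgebra containing $H_0$, and prove that the analogue of \eqref{eq:psi} over $K$ is an embedding of coquasi-Hopf algebras if and only if $S(H_0)\subseteq K$ (see Theorem \ref{thm:embedding}). Hence \eqref{eq:psi} exists for every $H$, and $H_{[0]}$ is the subalgebra generated by $H_0+S(H_0)$. The map $\psi$ is constructed as in \cite{YZ26}; what we add is the exact range of admissible $K$. This range cannot be enlarged to all $K$: over every field, there is a Hopf algebra for which the graded bialgebra attached to the filtration of \cite{AC13} has no antipode (see Theorem \ref{thm:example}).

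The paper is organized as follows. Section \ref{sec:duals} collects the required facts on comodules and proves two inclusions relating a subcoalgebra to its image under $S$. Section \ref{sec:main} contains the main theorem and the bijectivity criteria. Section \ref{sec:embedding} treats the extension of coquasi-antipodes and the embedding theorem, and Section \ref{sec:example} contains the counterexample.

\section{On duals of comodules}\label{sec:duals}
Throughout, $\k$ is an arbitrary field. Our general references are \cite{Swe69,Mon93} for coalgebras, \cite{BCPV19,Maj95} for coquasi-Hopf algebras, and \cite{EGNO15} for monoidal categories. Coproducts and right coactions are written $a\mapsto a_1\otimes a_2$ and $x\mapsto x_0\otimes x_1$, and $*$ is the convolution product.

\subsection{Coefficient coalgebras and wedges}
Let $C$ be a coalgebra, $C_0$ its coradical, and $\M^C$ the category of finite-dimensional right $C$-comodules. We write $\cf(X)$ for the coefficient coalgebra of $X\in\M^C$. For a subcoalgebra $B$, we identify $\M^B$ with the full subcategory of all $X$ with $\cf(X)\subseteq B$. It is closed under finite direct sums and subquotients, and $B=\sum_{X\in\M^B}\cf(X)$. The objects of $\M^{C_0}$ are the semisimple ones. By reconstruction theory \cite[Chapter 9]{Maj95}, a family of linear maps $X\to X\otimes W$ which is natural in $X\in\M^C$ has the form $x\mapsto x_0\otimes g(x_1)$ for a unique linear map $g:C\to W$, and similarly in several variables.

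For $n\geq1$, the wedge power $B^{\wedge n}$ is the kernel of $C\xrightarrow{\Delta^{n-1}}C^{\otimes n}\to(C/B)^{\otimes n}$. These subcoalgebras increase with $n$, and we denote their union by $B^{\wedge\infty}$. The following facts are standard.

\begin{lemma}\label{lem:wedge}
Let $B$ be a subcoalgebra of $C$.
\begin{itemize}
\item[(1)] For $X\in\M^C$, one has $\cf(X)\subseteq B^{\wedge n}$ if and only if $X$ has a filtration with $n$ factors, all in $\M^B$.
\item[(2)] $B^{\wedge\infty}$ is the largest subcoalgebra of $C$ whose coradical is contained in $B$.
\item[(3)] If $\sigma:C\to D$ is a coalgebra morphism or antimorphism, then $\sigma(C)_0\subseteq\sigma(C_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Both conditions in (1) say that the ideal $(B^\perp)^n$ of $C^*$ annihilates $X$. Hence $\cf(X)\subseteq B^{\wedge\infty}$ if and only if all composition factors of $X$ lie in $\M^B$, which gives (2). Part (3) is \cite[Corollary 5.3.5]{Mon93}.
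\end{proof}

\subsection{Coquasi-antipodes and left duals}
Let $H$ be a coquasi-bialgebra with reassociator $\Phi$, with the conventions of \cite[Definition 2.1]{YZ26}. Thus $H$ is a coalgebra with a unital multiplication, the multiplication and the unit are coalgebra maps, and $\M^H$ is a monoidal category with unit $\k$, the codiagonal coaction, and the associativity constraint
$$
a_{X,Y,Z}((x\otimes y)\otimes z)=x_0\otimes(y_0\otimes z_0)\,\Phi(x_1,y_1,z_1).
$$
A \textit{coquasi-subbialgebra} is a subcoalgebra $K$ which contains $1$ and is closed under multiplication; then $\M^K$ is closed under tensor products. For a subcoalgebra $C$, the span $\langle C\rangle$ of $1$ and of all bracketed products of elements of $C$ is the smallest coquasi-subbialgebra containing $C$.

It will be useful to consider partially defined coquasi-antipodes.

\begin{definition}
Let $C$ be a subcoalgebra of $H$. A coquasi-antipode on $C$ with values in $H$ consists of a coalgebra antimorphism $S:C\to H$ and of $\alpha,\beta\in C^*$ such that, for all $a\in C$,
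\begin{gather}
S(a_1)\alpha(a_2)a_3=\alpha(a)1,\qquad a_1\beta(a_2)S(a_3)=\beta(a)1,\label{eq:S1}\\
\Phi(a_1,S(a_3),a_5)\beta(a_2)\alpha(a_4)=\Phi^{-1}(S(a_1),a_3,S(a_5))\alpha(a_2)\beta(a_4)=\varepsilon(a).\label{eq:S2}
\end{gather}
When $C=H$, we call it a coquasi-antipode of $H$, and we call $H$ a coquasi-Hopf algebra. A coquasi-Hopf subalgebra is then an $S$-stable coquasi-subbialgebra.
\end{definition}

Given such a triple and $X\in\M^C$, let $X^*$ be the dual space with the $H$-coaction determined by $\varphi_0(x)\varphi_1=\varphi(x_0)S(x_1)$. For dual bases $\{e_i\}$ and $\{e^i\}$, put
\begin{equation}\label{eq:evcoev}
\ev_X(\varphi\otimes x)=\varphi(x_0)\alpha(x_1),\qquad \coev_X(1)=\sum_i (e_i)_0\,\beta((e_i)_1)\otimes e^i .
\end{equation}
Condition \eqref{eq:S1} says exactly that these maps are colinear for all $X$, and \eqref{eq:S2} says exactly that they satisfy the two zigzag identities. So $X^*$ is a left dual of $X$ in $\M^H$, the dual of a morphism is its transpose, and
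$$
\cf(X^*)=S(\cf(X)).
$$
We shall use the adjunctions \cite[Proposition 2.10.8]{EGNO15}
\begin{equation}\label{eq:adj}
\Hom(Z\otimes X,V)\cong\Hom(Z,V\otimes X^*),\quad \Hom(X^*\otimes Z,V)\cong\Hom(Z,X\otimes V).
\end{equation}
They give $\Hom(X,Y)\cong\Hom(\k,Y\otimes X^*)\cong\Hom(Y^*,X^*)$, so the exact contravariant functor $X\mapsto X^*$ is fully faithful.

Drinfeld's uniqueness statement \cite{Dri90} takes the following form.

\begin{lemma}\label{lem:unique}
Let $(S,\alpha,\beta)$ be a coquasi-antipode on $C$ with values in $H$. The other ones are exactly the triples
$$
(S',\alpha',\beta')=(U*S*U^{-1},\;U*\alpha,\;\beta*U^{-1})
$$
with $U\in C^*$ invertible. Given $(S',\alpha',\beta')$, one may take
\begin{equation}\label{eq:U}
U(a)=\Phi^{-1}(S'(a_1),a_3,S(a_5))\alpha'(a_2)\beta(a_4).
\end{equation}
\end{lemma}
\begin{proof}
Two coquasi-antipodes give two left duals of each $X\in\M^C$. The canonical natural isomorphism between them is $j=(\ev'_X\otimes\id)\,a^{-1}(\id\otimes\coev_X)$. By \eqref{eq:evcoev}, we have $j(\varphi)(x)=\varphi(x_0)U(x_1)$ with $U$ as in \eqref{eq:U}, so $U$ is invertible. The colinearity of $j$ and the identities $\ev_X(j\otimes\id)=\ev_X'$ and $(\id\otimes j)\coev'_X=\coev_X$ read $S'*U=U*S$, $\alpha'=U*\alpha$ and $\beta'*U=\beta$. Conversely, any invertible $U$ defines linear automorphisms $j$, along which the left duals can be transported.
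\end{proof}

\subsection{Duals and extensions}
The next lemma is a categorical form of the formula for the inverse of a block triangular matrix.

\begin{lemma}\label{lem:key}
Let $\mathscr{C}$ be an abelian monoidal category with biexact tensor product. Let $\mathscr{D}$ be a full subcategory which contains the unit object $\mathbf{1}$ and is closed under finite direct sums, tensor products and subquotients. Let
$$
0\to X\to E\xrightarrow{p}Y\to0
$$
be exact, and suppose that $E$ and $Y$ have left duals. If $X$, $Y$ and $E^*$ belong to $\mathscr{D}$, then so does $E$.
\end{lemma}
\begin{proof}
We suppress the associativity constraints. By \eqref{eq:adj}, the morphism $p^*:Y^*\to E^*$ is a monomorphism, because every $\id_Z\otimes p$ is an epimorphism. Let $P\subseteq E\otimes Y^*$ be the preimage of $\im(\coev_Y)$ under $p\otimes\id_{Y^*}$. Since
$$
(\id_Y\otimes p^*)\coev_Y=(p\otimes\id_{E^*})\coev_E
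$$
and $\ker(p\otimes\id_{E^*})=X\otimes E^*$, the monomorphism $\id_E\otimes p^*$ maps $P$ into the subobject $X\otimes E^*+\im(\coev_E)$ of $E\otimes E^*$. This subobject is a quotient of $(X\otimes E^*)\oplus\mathbf{1}$. Hence $P\in\mathscr{D}$.

Let $\theta:P\otimes Y\to E$ be the restriction of $\id_E\otimes\ev_Y$. As $p\otimes\id_{Y^*}$ maps $P$ onto $\im(\coev_Y)$, the morphism $p\theta$ has the same image as $(\id_Y\otimes\ev_Y)(\coev_Y\otimes\id_Y)=\id_Y$. Therefore $E=X+\im\theta$ is a quotient of $X\oplus(P\otimes Y)\in\mathscr{D}$.
\end{proof}

\begin{proposition}\label{prop:inclusions}
Let $H$ be a coquasi-Hopf algebra, and let $C$ be a subcoalgebra. Then
$$
C\subseteq\langle C_0+S(C)\rangle\qquad\text{and}\qquad S(C)\subseteq\langle C+S(C_0)\rangle .
$$
\end{proposition}
\begin{proof}
Let $K=\langle C_0+S(C)\rangle$. The category $\M^K$ contains the simple objects of $\M^C$ and the left duals of all objects of $\M^C$. By Lemma \ref{lem:key} and induction on the length, it contains $\M^C$. Thus $C\subseteq K$.

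Now let $K=\langle C+S(C_0)\rangle$. We show by induction on the length that $E^*\in\M^K$ for all $E\in\M^C$. This is clear for simple $E$. Otherwise choose an exact sequence $0\to X\to E\to Y\to0$ with $X,Y\neq0$. In the exact sequence $0\to Y^*\to E^*\to X^*\to0$, the outer terms lie in $\M^K$. For the \emph{reversed} tensor product on $\M^H$, the objects $E^*$ and $X^*$ have left duals $E$ and $X$, and $E\in\M^K$. Lemma \ref{lem:key}, applied to the reversed tensor product, gives $E^*\in\M^K$. Thus $S(C)\subseteq K$.
\end{proof}

\section{The kernel and the image of the coquasi-antipode}\label{sec:main}
In this section, $H$ is a coquasi-Hopf algebra with coquasi-antipode $(S,\alpha,\beta)$. The axioms give $S(1)=1$ and $\alpha(1)\beta(1)=1$. Rescaling $\alpha$ and $\beta$, which does not affect $S$, we assume that $\alpha(1)=\beta(1)=1$.

\subsection{The Drinfeld twist}
In any monoidal category with left duals, there are canonical natural isomorphisms $\gamma_{X,Y}:Y^*\otimes X^*\to(X\otimes Y)^*$. They are compatible with the unit and satisfy
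\begin{gather}
a_{X,Y,Z}^*\,\gamma_{X,Y\otimes Z}\,(\gamma_{Y,Z}\otimes\id)=\gamma_{X\otimes Y,Z}\,(\id\otimes\gamma_{X,Y})\,a_{Z^*,Y^*,X^*},\label{eq:gamma1}\\
\ev_X^*=\gamma_{X^*,X}\coev_{X^*},\qquad \coev_X^*\gamma_{X,X^*}=\ev_{X^*}.\label{eq:gamma2}
\end{gather}
In $\M^H$, we identify the vector space $Y^*\otimes X^*$ with the dual of $X\otimes Y$ in the obvious way. Then $\gamma_{X,Y}$ is the transpose of a natural linear automorphism
$$
f_{X,Y}(x\otimes y)=x_0\otimes y_0\,f(x_1,y_1),
$$
where $f\in(H\otimes H)^*$ is invertible and $f(1,-)=f(-,1)=\varepsilon$. This is Drinfeld's twist. We denote by $H^f$ the twist of the coquasi-bialgebra $H$ by $f$. It is the coalgebra $H$ with the multiplication
$$
a\bullet b=f(a_1,b_1)\,a_2b_2\,f^{-1}(a_3,b_3),
$$
and the monoidal structure of $\M^{H^f}$ is obtained from that of $\M^H$ by transport along the maps $f_{X,Y}$. For a Hopf algebra with its usual antipode, $f=\varepsilon\otimes\varepsilon$ and $H^f=H$.

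The following lemma goes back to Drinfeld \cite{Dri90}; see also \cite[Chapter 3]{BCPV19}. We include a proof to make clear that $S$ need not be bijective.

\begin{lemma}\label{lem:twist}
We have $S(a\bullet b)=S(b)S(a)$ for all $a,b\in H$. The reassociator of $H^f$ is $\Phi^f(a,b,c)=\Phi(S(c),S(b),S(a))$, and $(S,\beta S,\alpha S)$ is a coquasi-antipode of $H^f$.
\end{lemma}
\begin{proof}
The colinearity of the maps $\gamma_{X,Y}$ reads $f(a_1,b_1)S(a_2b_2)=S(b_1)S(a_1)f(a_2,b_2)$, which is the first assertion. By the naturality of $f_{X,Y}$, the transported associativity constraint $a^f$ is characterized by the equality of linear maps
$$
(\id\otimes f_{Y,Z})\,f_{X,Y\otimes Z}\,a_{X,Y,Z}=a^f_{X,Y,Z}\,(f_{X,Y}\otimes\id)\,f_{X\otimes Y,Z}.
$$
Transposing and comparing with \eqref{eq:gamma1}, we see that the transpose of $a^f_{X,Y,Z}$ is $a_{Z^*,Y^*,X^*}$. This gives the formula for $\Phi^f$.

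The comodule $X^*$ remains a left dual of $X$ in $\M^{H^f}$, with evaluation $\ev_Xf_{X^*,X}^{-1}$ and coevaluation $f_{X,X^*}\coev_X$. By \eqref{eq:gamma2}, the transposes of these maps are $\coev_{X^*}$ and $\ev_{X^*}$. Since $\varphi_0(x)g(\varphi_1)=\varphi(x_0)g(S(x_1))$ for all $g\in H^*$, the two maps are therefore given by \eqref{eq:evcoev} with $(\beta S,\alpha S)$ in place of $(\alpha,\beta)$. Hence $(S,\beta S,\alpha S)$ satisfies \eqref{eq:S1} and \eqref{eq:S2} in $H^f$.
\end{proof}

In particular, $S(H)$ is a coquasi-subbialgebra of $H$, and $\ker S$ is an ideal of $H^f$, that is, a subspace stable under left and right $\bullet$-multiplications.

\subsection{The main theorem}
We need a criterion for the injectivity of a coalgebra map.

\begin{lemma}\label{lem:inj}
Let $\sigma:C\to D$ be a coalgebra map such that the corestriction functor $F:\M^C\to\M^D$ is full. Then the following are equivalent:
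\begin{itemize}
\item[(1)] $\sigma$ is injective;
\item[(2)] $\sigma|_{C_0}$ is injective;
\item[(3)] $\sigma(C_0)\subseteq D_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly (1) implies (2). If (2) holds, then $\sigma(C_0)$ is cosemisimple, which gives (3).

Assume (3). For a simple $L\in\M^C$, the comodule $F(L)$ is semisimple and $\End(F(L))=\End(L)$ is a division algebra, so $F(L)$ is simple. We claim that for $X\in\M^C$, every $D$-subcomodule $Z$ of $F(X)$ is a $C$-subcomodule of $X$. We use induction on $\dim X$ and may assume that $Z\neq0$. By the Jordan--H\"older theorem, a simple subcomodule $Z'$ of $Z$ is isomorphic to $F(L)$ for a composition factor $L$ of $X$. As $F$ is full, the map $F(L)\cong Z'\subseteq F(X)$ is $C$-colinear. So $Z'$ is a $C$-subcomodule, and the induction hypothesis for $Z/Z'\subseteq F(X/Z')$ proves the claim.

Let $B$ be a finite-dimensional subcoalgebra of $C$, and regard the left regular $B^*$-module as an object $X$ of $\M^C$. The image of the algebra map $(\sigma|_B)^*:D^*\to B^*$ is a $D^*$-submodule, hence a $D$-subcomodule, of $F(X)$. By the claim it is a left ideal of $B^*$, and it contains the identity. Therefore $(\sigma|_B)^*$ is surjective and $\sigma|_B$ is injective. As $B$ is arbitrary, (1) follows.
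\end{proof}

The lemma applies to $S:H\to H^{cop}$. Indeed, a linear map $X\to Y$ is colinear after corestriction along $S$ exactly when its transpose $Y^*\to X^*$ is colinear, and the duality functor is full. For Hopf algebras, this fullness is also contained in \cite[Sections 1 and 2]{Chi10}.

\begin{theorem}\label{thm:main}
Let $H$ be a coquasi-Hopf algebra over $\k$ with coquasi-antipode $(S,\alpha,\beta)$. Then
\begin{itemize}
\item[(1)] $\ker S$ is the ideal of $H^f$ generated by $H_0\cap\ker S$;
\item[(2)] $S(H)=S(H_0)^{\wedge\infty}$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Let $J\subseteq\ker S$ be the ideal in question. The subspace $H_0\cap\ker S$ is a coideal. If $I$ is a coideal, then so are $H\bullet I$ and $I\bullet H$, since $\bullet$ is a coalgebra map. Hence $J$ is a coideal. Let $\pi:H^f\to Q:=H^f/J$ be the projection, and let $\sigma:Q\to H^{cop}$ be the coalgebra map with $\sigma\pi=S$. We must show that $\sigma$ is injective.

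By Lemma \ref{lem:twist}, the reassociator $\Phi^f$ and its inverse $(a,b,c)\mapsto\Phi^{-1}(S(c),S(b),S(a))$ vanish whenever one argument lies in $J$. The maps $S$, $\beta S$ and $\alpha S$ also vanish on $J$. Therefore $Q$ is a coquasi-Hopf algebra with $S_Q=\pi\sigma$, and corestriction along $S_Q$ is full. A linear map which is colinear after corestriction along $\sigma$ is also colinear after corestriction along $\pi\sigma$. So corestriction along $\sigma$ is full as well.

Since $H_0\cap\ker S\subseteq J$, the map $\sigma$ is injective on $\pi(H_0)$, and $Q_0\subseteq\pi(H_0)$ by Lemma \ref{lem:wedge}(3). By Lemma \ref{lem:inj}, $\sigma$ is injective.

(2) Put $C=S(H_0)^{\wedge\infty}$. By Lemma \ref{lem:wedge}, we have $S(H)_0\subseteq S(H_0)$, whence $S(H)\subseteq C$, and also $C_0\subseteq S(H_0)$. As $S(H)$ is a coquasi-subbialgebra, Proposition \ref{prop:inclusions} gives $C\subseteq\langle C_0+S(C)\rangle\subseteq S(H)$.
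\end{proof}

\subsection{Criteria for bijectivity}
We can now decide on the coradical whether $S$ is injective or surjective.

\begin{theorem}\label{thm:criteria}
Let $H$ be a coquasi-Hopf algebra over $\k$ with coquasi-antipode $(S,\alpha,\beta)$. Then
\begin{itemize}
\item[(1)] $S$ is injective $\iff$ $S|_{H_0}$ is injective $\iff$ $S(H_0)\subseteq H_0$;
\item[(2)] $S$ is surjective $\iff$ $H_0\subseteq S(H)$ $\iff$ $H_0\subseteq S(H_0)$;
\item[(3)] $S$ is bijective $\iff$ $S(H_0)=H_0$.
\end{itemize}
Consequently, if $K$ is any coquasi-Hopf subalgebra containing $H_0$, then $S$ is injective (respectively, surjective) if and only if $S|_K:K\to K$ is.
\end{theorem}
\begin{proof}
Part (1) is Lemma \ref{lem:inj} for $S:H\to H^{cop}$. If $H_0\subseteq S(H)$, then $H_0\subseteq S(H)_0\subseteq S(H_0)$. If $H_0\subseteq S(H_0)$, then $S(H)\supseteq H_0^{\wedge\infty}=H$ by Theorem \ref{thm:main}(2). This proves (2), and (3) follows. The last assertion holds because $K_0=H_0$.
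\end{proof}

\begin{remark}\rm
The case $K=H_{[0]}$ contains \cite[Theorem 3.10]{YZ26}. By the examples of \cite{Nic78b} and \cite{Sch00}, each of the inclusions $S(H_0)\subseteq H_0$ and $H_0\subseteq S(H_0)$ can be strict. So neither of them suffices in (3).
\end{remark}

A failure of bijectivity is always visible among the simple comodules of a single dimension.

\begin{proposition}\label{prop:ray}
If $S$ is not bijective, then there is a simple comodule $X$ of dimension at least $2$ such that $X,X^*,X^{**},\dots$ are simple and pairwise non-isomorphic.
\end{proposition}
\begin{proof}
We first note the following. If $Z$ is simple and $Z^*$ has a simple subobject or quotient of the form $Y^*$, then $Z^*$ is simple. Indeed, $Y$ is simple because duality is exact and faithful, and by fullness there is a nonzero morphism between $Z$ and $Y$, so $Z\cong Y$.

If every simple comodule were a left dual, then this observation would give $S(H_0)\subseteq H_0\subseteq S(H)$, and $S$ would be bijective by Theorem \ref{thm:criteria}. So we can choose a simple $X$ which is not isomorphic to a left dual, of minimal dimension $n$. For a one-dimensional comodule $L$, the maps $\ev_L$ and $\coev_L$ are isomorphisms, so $L$ is invertible and $L\cong L^{**}$. Hence $n\geq2$.

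Let $Z$ be simple of dimension $n$. If $Z^*$ were not simple, it would have a simple subobject of dimension less than $n$. This subobject is a left dual, contrary to the observation. Thus all iterated duals of $X$ are simple. If the $i$-th and the $j$-th were isomorphic with $i<j$, then by full faithfulness $X$ would be isomorphic to its $(j-i)$-th dual, contrary to its choice.
\end{proof}

\begin{corollary}\label{cor:bij}
The map $S$ is bijective in each of the following cases:
\begin{itemize}
\item[(1)] for every $n\geq2$, there are only finitely many isomorphism classes of simple $H$-comodules of dimension $n$ (for instance, $\dim H_0<\infty$);
\item[(2)] $H_0$ is closed under multiplication.
\end{itemize}
\end{corollary}
\begin{proof}
Case (1) follows from Proposition \ref{prop:ray}. In case (2), let $X$ be simple and let $Y$ be a simple subobject of $X^*$. By \eqref{eq:adj}, $\Hom(Y\otimes X,\k)\neq0$. Since $Y\otimes X$ is semisimple, $\Hom(Y^*,X)\cong\Hom(\k,Y\otimes X)\neq0$. Hence $X$ is a quotient of $Y^*$, and $\dim X\leq\dim Y\leq\dim X$. It follows that $X^*=Y$ and $X\cong Y^*$, so $S(H_0)=H_0$.
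\end{proof}

Case (1) extends \cite[Corollary 3.11]{YZ26}, which assumes \eqref{eq:hyp} and $\dim H_{[0]}<\infty$. Case (2) is \cite[Proposition 3.13]{YZ26} without the assumption that $H_0$ is $S$-stable.

\section{The standard filtration of an arbitrary coquasi-Hopf algebra}\label{sec:embedding}
\subsection{Extension of coquasi-antipodes}
In this subsection, $H$ is only a coquasi-bialgebra, and $X^\vee$ denotes a left dual of $X\in\M^H$ when one exists. We begin with a one-sided version of \cite[Lemma 4.2]{EP26} and \cite[Theorem A.2]{SY26}, which concern objects having duals on both sides. The proof uses the familiar description of duals by internal Homs.

\begin{lemma}\label{lem:extdual}
Let $0\to X\to E\to Y\to0$ be exact in $\M^H$. If $X$ and $Y$ have left duals, then so does $E$, and $0\to Y^\vee\to E^\vee\to X^\vee\to0$ is exact.
\end{lemma}
\begin{proof}
We work in the Grothendieck category of all right $H$-comodules. For $T\in\M^H$, the functor $-\otimes T$ preserves colimits, so it has a right adjoint $[T,-]$. Let $e_T:[T,\k]\otimes T\to\k$ be the counit, and let $c_{V,T}:V\otimes[T,\k]\to[T,V]$ be adjoint to $\id_V\otimes e_T$. This morphism is natural in $V$ and $T$. If $T$ has a left dual, then by \eqref{eq:adj} the functor $[T,-]\cong-\otimes T^\vee$ is exact and $c_{V,T}$ is an isomorphism.

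We claim that
\begin{equation}\label{eq:homseq}
0\to[Y,V]\to[E,V]\to[X,V]\to0
\end{equation}
is exact for every comodule $V$. Applying $\Hom(Z,-)$ for all $Z$ shows that it is left exact. If $V$ is injective, then $\Hom(Z\otimes E,V)\to\Hom(Z\otimes X,V)$ is onto for all $Z$, and so $[E,V]\to[X,V]$ is an epimorphism. In general, embed $V$ in an injective comodule $I$. The snake lemma, applied to the sequences for $I$ and $I/V$, gives an exact sequence
$$
[E,V]\to[X,V]\to\operatorname{coker}([Y,I]\to[Y,I/V]).
$$
The last term vanishes because $[Y,-]$ is exact. This proves the claim.

Taking $V=\k$, we see that $E^\vee:=[E,\k]$ is an extension of $X^\vee$ by $Y^\vee$, and in particular lies in $\M^H$. By \eqref{eq:homseq} and the five lemma, every $c_{V,E}$ is an isomorphism. In other words,
$$
\Hom(Z,V\otimes E^\vee)\to\Hom(Z\otimes E,V),\qquad g\mapsto(\id_V\otimes e_E)(g\otimes\id_E),
$$
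is always bijective. Let $d:\k\to E\otimes E^\vee$ correspond to $\id_E$, so that one zigzag identity holds for $(e_E,d)$. It implies that $z=(e_E\otimes\id)(\id\otimes d)$ satisfies $e_E(z\otimes\id_E)=e_E$. The injectivity of the above map for $V=\k$ gives $z=\id$, which is the other zigzag identity.
\end{proof}

\begin{theorem}\label{thm:extension}
Let $H$ be a coquasi-bialgebra over $\k$. The following are equivalent:
\begin{itemize}
\item[(1)] $H$ is a coquasi-Hopf algebra;
\item[(2)] there is a coquasi-antipode on $H_0$ with values in $H$;
\item[(3)] every simple right $H$-comodule has a left dual of the same dimension.
\end{itemize}
Moreover, if $C$ is a subcoalgebra containing $H_0$, then every coquasi-antipode on $C$ with values in $H$ extends to a coquasi-antipode of $H$.
\end{theorem}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. Assume (3). By Lemma \ref{lem:extdual}, every $X\in\M^H$ has a left dual, and $X\mapsto\Hom_\k(X^\vee,\k)$ is an exact $\k$-linear functor to finite-dimensional vector spaces.

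Any such functor $T$ is isomorphic to $-\Box_HI$ for a left comodule $I$ \cite[Section 2]{Tak77}, and $I$ is injective because $T$ is exact \cite[Theorem 2.4.17]{DNR01}. The space $X\Box_HI$ consists of the colinear maps from the left comodule $\Hom_\k(X,\k)$ to $I$. Thus the numbers $\dim T(X)$, for $X$ simple, determine the socle of $I$. They therefore determine $I$, which is the injective hull of its socle. By (3), the functor $X\mapsto\Hom_\k(X^\vee,\k)$ is isomorphic to the forgetful functor.

We may thus realize $X^\vee$ on the dual space of $X$ in such a way that dual morphisms are transposes. The coaction, the evaluation and the coevaluation of $X^\vee$ then amount to natural linear maps $X\to X\otimes H$, $X\to X$ and $X\to X$. Hence they are given by $\varphi_0(x)\varphi_1=\varphi(x_0)S(x_1)$ and \eqref{eq:evcoev} for some linear map $S:H\to H$ and some $\alpha,\beta\in H^*$. The comodule axioms say that $S$ is a coalgebra antimorphism, and the duality axioms are \eqref{eq:S1} and \eqref{eq:S2}. This proves (1).

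Finally, let $(S',\alpha',\beta')$ be a coquasi-antipode on $C\supseteq H_0$. Then (2) holds, so $H$ has a coquasi-antipode $(S,\alpha,\beta)$. By Lemma \ref{lem:unique}, the two triples differ on $C$ by an invertible $U\in C^*$. Any linear extension of $U$ to $H$ is invertible, since its restriction to $H_0$ is \cite[Lemma 5.2.10]{Mon93}. Then $(U*S*U^{-1},U*\alpha,\beta*U^{-1})$ is the required extension.
\end{proof}

\begin{remark}\rm
In particular, a pointed coquasi-bialgebra is a coquasi-Hopf algebra as soon as its group-like elements form a group. For finite-dimensional $H$, Schauenburg \cite[Theorem 3.1]{Sch04} proved that the existence of left duals for all objects already gives a coquasi-antipode; our comparison of injective comodules plays the role of his Krull--Schmidt argument. In general the condition on dimensions in (3) cannot be dropped, by the example in \cite[Section 4.5]{Sch02}.
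\end{remark}

\subsection{Embeddings into cotensor coquasi-Hopf algebras}
In a \textit{graded} coquasi-bialgebra $A=\bigoplus_{n\geq0}A(n)$, we require the reassociator to be concentrated in degree $0$. A coquasi-antipode is \textit{graded} if $S$ preserves degrees and $\alpha,\beta$ vanish in positive degrees.

\begin{lemma}\label{lem:gr}
Let $K$ be a coquasi-subbialgebra of a coquasi-bialgebra $H$, and put $F_{-1}=0$ and $F_n=K^{\wedge(n+1)}$. Then $F_mF_n\subseteq F_{m+n}$. If $H_0\subseteq K$, then $\bigcup_nF_n=H$, and
$$
\gr_KH:=\bigoplus_{n\geq0}F_n/F_{n-1}
$$
is a graded coquasi-bialgebra. In that case, every coquasi-antipode of $H$ with $S(K)\subseteq K$ induces a graded coquasi-antipode of $\gr_KH$.
\end{lemma}
\begin{proof}
If $X$ and $Y$ have filtrations with $m+1$ and $n+1$ factors in $\M^K$, then $X\otimes Y$ has one with $m+n+1$ factors in $\M^K$. If $S(K)\subseteq K$, then $X^*$ has one with $m+1$ factors in $\M^K$. By Lemma \ref{lem:wedge}(1), we get $F_mF_n\subseteq F_{m+n}$ and, in the latter case, $S(F_m)\subseteq F_m$. The $F_n$ form a coalgebra filtration \cite[Theorem 9.1.6]{Swe69}, which is exhaustive when $H_0\subseteq K$. Placing $\k$ in degree $0$, we see that all structure maps are filtered. The axioms are identities between composites of tensor products of these maps, so they pass to the associated graded maps.
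\end{proof}

\begin{lemma}\label{lem:graded}
Let $A$ be a graded coquasi-bialgebra.
\begin{itemize}
\item[(1)] If $A$ has a coquasi-antipode, graded or not, then so does $A(0)$.
\item[(2)] Two graded coquasi-antipodes on a graded subcoalgebra $C$, with values in $A$, are equal if they agree on $C(0)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The projection $\pi_0:A\to A(0)$ is a morphism of coquasi-bialgebras. Hence the restriction of $(\pi_0S,\alpha,\beta)$ to $A(0)$ satisfies \eqref{eq:S1} and \eqref{eq:S2}.

(2) The functional $U$ of \eqref{eq:U} vanishes in positive degrees, and it equals $\varepsilon$ on $C(0)$ by \eqref{eq:S2}. So $U=\varepsilon$.
\end{proof}

We recall the cotensor construction of Nichols \cite{Nic78a} in the form given in \cite[Lemmas 2.6--2.8]{YZ26}. Let $K$ be a coquasi-bialgebra and $M$ a $K$-Majid bimodule, that is, a $K$-bimodule in the monoidal category of $K$-bicomodules. A coalgebra map into
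$$
\CoT_K(M)=K\oplus M\oplus M^{\Box2}\oplus\cdots
$$
is determined by its components in $K$ and $M$. The product of $K$ and its actions on $M$ extend to a graded coquasi-bialgebra structure on $\CoT_K(M)$. If $A$ is a graded coquasi-bialgebra with projections $\pi_n:A\to A(n)$, then $A(1)$ is an $A(0)$-Majid bimodule, and
\begin{equation}\label{eq:canonical}
\psi=\pi_0+\sum_{n\geq1}\pi_1^{\otimes n}\Delta^{n-1}:A\to\CoT_{A(0)}(A(1))
\end{equation}
is a graded coalgebra map.

The existence part of the next corollary is \cite[Proposition 2.10]{YZ26}, where it is proved by an explicit computation.

\begin{corollary}\label{cor:cot}
Every coquasi-antipode of $K$ extends uniquely to a graded coquasi-antipode of $\CoT_K(M)$.
\end{corollary}
\begin{proof}
The coradical of $T=\CoT_K(M)$ lies in degree $0$, so the coquasi-antipode extends to $T$ by Theorem \ref{thm:extension}. The subspace $K^{\wedge n}$ of $T$ is graded and contains $\bigoplus_{i<n}T(i)$. For $m\geq n$, it meets $T(m)$ trivially, because $\pi_1^{\otimes m}\Delta^{m-1}$ vanishes on $K^{\wedge m}$ and restricts to the inclusion $M^{\Box m}\subseteq M^{\otimes m}$. Hence $\gr_KT=T$, and Lemma \ref{lem:gr} provides a graded extension. It is unique by Lemma \ref{lem:graded}(2).
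\end{proof}

\begin{theorem}\label{thm:embedding}
Let $H$ be a coquasi-Hopf algebra over $\k$ with coquasi-antipode $(S,\alpha,\beta)$. Let $K$ be a coquasi-subbialgebra containing $H_0$, and put $M=(K\wedge K)/K$. Then
$$
\psi:\gr_KH\to\CoT_K(M)
$$
is an embedding of graded coquasi-bialgebras which is the identity on $K\oplus M$. Moreover, the following are equivalent:
\begin{itemize}
\item[(1)] $S(H_0)\subseteq K$;
\item[(2)] $S(K)\subseteq K$;
\item[(3)] $K$ has a coquasi-antipode;
\item[(4)] $\gr_KH$ has a coquasi-antipode;
\item[(5)] $\CoT_K(M)$ has a coquasi-antipode.
\end{itemize}
When they hold, the restriction of $(S,\alpha,\beta)$ to $K$ extends uniquely to graded coquasi-antipodes of $\gr_KH$ and $\CoT_K(M)$, and $\psi$ is an embedding of graded coquasi-Hopf algebras.
\end{theorem}
\begin{proof}
By \eqref{eq:canonical}, $\psi$ is the identity in degrees $0$ and $1$. Let $x\in F_n$ with $n\geq1$. Then $\psi(x+F_{n-1})\in M^{\otimes n}$ is the image of $\Delta^{n-1}(x)$ in $(H/K)^{\otimes n}$. It vanishes only if $x\in K^{\wedge n}=F_{n-1}$, so $\psi$ is injective. The coalgebra maps $x\otimes y\mapsto\psi(xy)$ and $x\otimes y\mapsto\psi(x)\psi(y)$ have the same components in $K$ and $M$, so they coincide. Both reassociators are that of $K$, placed in degree $0$. This proves the first assertion.

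Since $K_0=H_0$, Proposition \ref{prop:inclusions} gives $S(K)\subseteq\langle K+S(H_0)\rangle$. Thus (1) and (2) are equivalent. Condition (2) implies (4) and (5) by Lemma \ref{lem:gr} and Corollary \ref{cor:cot}. Each of (4) and (5) implies (3) by Lemma \ref{lem:graded}(1). If $(S',\alpha',\beta')$ is a coquasi-antipode of $K$, then $S|_K=U*S'*U^{-1}$ for some $U\in K^*$ by Lemma \ref{lem:unique}, and this map takes values in $K$. So (3) implies (2).

Under these conditions, the graded extensions exist by Lemma \ref{lem:gr} and Corollary \ref{cor:cot}, and they are unique by Lemma \ref{lem:graded}(2). On $\psi(\gr_KH)$ we now have two graded coquasi-antipodes with values in $\CoT_K(M)$, one obtained by restriction and one by transport along $\psi$. They agree on $K$, so they are equal by Lemma \ref{lem:graded}(2).
\end{proof}

\begin{corollary}\label{cor:standard}
For every coquasi-Hopf algebra $H$, the smallest coquasi-Hopf subalgebra containing $H_0$ is
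$$
H_{[0]}=\langle H_0+S(H_0)\rangle ,
$$
and it does not depend on the choice of the coquasi-antipode. The map \eqref{eq:psi} is always an embedding of graded coquasi-Hopf algebras which is the identity in degrees $0$ and $1$.
\end{corollary}
\begin{proof}
This is the smallest $K$ satisfying condition (1) of Theorem \ref{thm:embedding}, and the equivalent condition (3) does not involve $S$.
\end{proof}

One cannot replace $\gr H$ by $H$ in \eqref{eq:psi}, even at the level of coalgebras.

\begin{example}\rm
Let $\operatorname{char}\k=2$, let $G=SL_2(\mathbb{F}_5)$ with centre $Z$ of order $2$, and let $H=\k^G$. The group $Z$ acts trivially on every simple $\k G$-module, and $G/Z\cong A_5$ is a simple group having a nontrivial simple module. Hence $H_{[0]}=\k^{G/Z}$. A coalgebra map $H\to\CoT_{H_{[0]}}(H_{[1]}/H_{[0]})$ which is the identity on $H_{[0]}$ would yield, after projecting to degree $0$ and dualizing, an algebra section of $\k G\to\k[G/Z]$. The inflation map $\mathrm{H}^2(G/Z,\k)\to \mathrm{H}^2(G,\k)$ would then be injective. But it kills the class of the nonsplit extension $Z\to G\to G/Z$, which is a nonzero element of $\mathrm{H}^2(G/Z,\mathbb{F}_2)\subseteq \mathrm{H}^2(G/Z,\k)$.
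\end{example}

\section{The subalgebra generated by the coradical}\label{sec:example}
By Theorem \ref{thm:criteria} and Corollary \ref{cor:standard}, we have $H_{[0]}=\langle H_0\rangle$ whenever $S$ is injective. In this section, we show that this equality fails in general, already for Hopf algebras.

\subsection{Totally invertible matrices}
Let $A$ be a $\k$-algebra. For $x=(x_{ij})\in M_n(A)$, we write $x^t=(x_{ji})$. We call $x$ \textit{totally invertible} if the recursion
$$
x^{(0)}=x,\qquad x^{(r+1)}=\bigl((x^{(r)})^{-1}\bigr)^t
$$
is defined for all $r\geq0$. This property is preserved by algebra maps and by multiplication by central units. A block triangular matrix $x$ with totally invertible diagonal blocks $g$ and $h$ is totally invertible. Indeed, by induction, $x^{(r)}$ is block triangular, alternately lower and upper, with diagonal blocks $g^{(r)}$ and $h^{(r)}$.

The matrices in the next proof are those of the six-vertex model \cite{Bax82}, and \eqref{eq:rho} is a form of their unitarity and crossing relations.

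\begin{lemma}\label{lem:matrices}
There are a $\k$-vector space $W$ and $a,d\in M_2(\End W)=\End(W^2)$ such that
\begin{itemize}
\item[(1)] $a^t$ and $d^t$ are totally invertible;
\item[(2)] $a$ is injective, $d$ is surjective, and $\operatorname{coker}a\cong\ker d\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $q$ and $z$ be indeterminates, let $O=\k(q)[[z]]$, and let $L$ be the fraction field of $O$. Put
$$
c=q-q^{-1},\qquad w_n=(1+z)q^n-(1+z)^{-1}q^{-n}\quad(n\geq0).
$$
Then $w_{n+1}^2-c^2=w_nw_{n+2}$. The element $w_n$ is a unit of $O$ for $n\geq1$, while $w_0$ is a nonzero nonunit. Consider
$$
P(\lambda,\mu,\nu)=\begin{pmatrix}\lambda&0&0&0\\0&\mu&\nu&0\\0&\nu&\mu&0\\0&0&0&\lambda\end{pmatrix},\qquad
Q(\lambda,\mu,\nu)=\begin{pmatrix}\lambda&0&0&\nu\\0&\mu&0&0\\0&0&\mu&0\\\nu&0&0&\lambda\end{pmatrix}
$$
as $2\times2$ matrices over the algebra $M_2(O)$. Transposition exchanges the two off-diagonal blocks without altering them, so $P(\lambda,\mu,\nu)^t=Q(\lambda,\mu,\nu)$. Define
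$$
\rho_n=P(w_n,w_{n+1},c)\ \text{ for odd }n,\qquad \rho_n=Q(w_{n+1},w_n,-c)\ \text{ for even }n.
$$
Then $\rho_{n+1}^t$ equals $P(w_{n+2},w_{n+1},-c)$ for odd $n$ and $Q(w_{n+1},w_{n+2},c)$ for even $n$. In both cases, multiplying out gives
\begin{equation}\label{eq:rho}
\rho_n\,\rho_{n+1}^t=\rho_{n+1}^t\,\rho_n=w_nw_{n+2}\cdot1.
\end{equation}
Hence $\rho_1$ is totally invertible, and $\rho_1^{(r)}$ is a multiple of $\rho_{r+1}$ by a unit of $O$.

On the other hand, $\rho:=\rho_1^t=Q(w_1,w_2,c)\in M_4(O)$ has determinant $w_0w_2^3$, which is a nonzero nonunit. So $\rho$ acts injectively on $O^4$, with nonzero cokernel. It acts surjectively on $(L/O)^4$, with kernel $\rho^{-1}O^4/O^4\cong O^4/\rho O^4$.

Let $W$ be a $\k$-vector space of the infinite dimension $\dim_\k L$. The $M_2(O)$-modules $O^2\otimes W$ and $(L/O)^2\otimes W$ are both isomorphic to $W$ as vector spaces. They therefore define two algebra maps $M_2(O)\to\End W$, and the images $a$ and $d$ of $\rho$ under these maps have the required properties.
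\end{proof}

\subsection{The counterexample}
Let $\mathcal{H}$ be Takeuchi's free Hopf algebra on the $4\times4$ matrix coalgebra \cite{Tak71a}. It is generated as an algebra by the entries of $4\times4$ matrices $e^{(r)}$, $r\geq0$, subject to the relations
$$
e^{(r)}(e^{(r+1)})^t=(e^{(r+1)})^te^{(r)}=1,
$$
and it satisfies $\Delta(e^{(r)}_{ij})=\sum_ke^{(r)}_{ik}\otimes e^{(r)}_{kj}$, $\varepsilon(e^{(r)}_{ij})=\delta_{ij}$ and $S(e^{(r)}_{ij})=e^{(r+1)}_{ji}$. Divide each $e^{(r)}$ into $2\times2$ blocks. The entries of the upper right blocks for odd $r$, together with those of the lower left blocks for even $r\geq2$, span an $S$-stable coideal. Let $H$ be the quotient of $\mathcal{H}$ by the Hopf ideal they generate. Quotients of free Hopf algebras on matrix coalgebras were used in \cite{Tak71b,Sch00} to produce non-injective antipodes. We prove a stronger property of $H$.

\begin{theorem}\label{thm:example}
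Over any field $\k$, the Hopf algebra $H$ satisfies $S(H_0)\not\subseteq\langle H_0\rangle$. Consequently, for $K=\langle H_0\rangle$, none of the bialgebras $K$, $\gr_KH$ and $\CoT_K((K\wedge K)/K)$ has an antipode.
\end{theorem}
\begin{proof}
Let $D\subseteq H$ be spanned by the entries of $e^{(0)}$ and of the diagonal blocks of all $e^{(r)}$ with $r\geq1$. It is a subcoalgebra, because these $e^{(r)}$ are block triangular in $H$. Put $B=\langle D\rangle$. All generators of $H$ lie in $B\wedge B$, and $B^{\wedge\infty}$ is a subalgebra by Lemma \ref{lem:gr}. Hence $B^{\wedge\infty}=H$, and Lemma \ref{lem:wedge}(2) gives $\langle H_0\rangle\subseteq B$. We shall show that $S(B)\not\subseteq B$.

Take $W$, $a$ and $d$ from Lemma \ref{lem:matrices}. Choose decompositions
$$
W^2=\im a\oplus N=\ker d\oplus N'
$$
and an isomorphism $\iota:\ker d\to N$. Define $b,p,s,y\in\End(W^2)$ as follows:
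\begin{itemize}
\item $b$ is $\iota$ on $\ker d$ and $0$ on $N'$;
\item $y$ is $\iota^{-1}$ on $N$ and $0$ on $\im a$;
\item $p$ is the inverse of $a$ on $\im a$ and $0$ on $N$;
\item $s$ is the inverse of $d|_{N'}:N'\to W^2$.
\end{itemize}
Then $b\neq0$, and
$$
pa=ds=ap+by=yb+sd=1,\qquad pb=ya=bs=dy=0.
$$
Let $A=(\End W)[\tau,\tau^{-1}]$, where $\tau$ is a central indeterminate. The above identities say that in $M_4(A)$ we have
$$
u:=\begin{pmatrix}p&0\\\tau y&s\end{pmatrix},\qquad
u^{-1}=\begin{pmatrix}a&\tau^{-1}b\\0&d\end{pmatrix},\qquad
u^{(1)}=\begin{pmatrix}a^t&0\\\tau^{-1}b^t&d^t\end{pmatrix}.
$$
Since $a^t$ and $d^t$ are totally invertible, so are $u^{(1)}$ and $u$. For $r\geq1$, the matrix $u^{(r)}$ is block lower triangular if $r$ is odd and block upper triangular if $r$ is even, and its diagonal blocks have entries in $\End W$. Therefore $e^{(r)}\mapsto u^{(r)}$ defines an algebra map $\chi:H\to A$ with
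$$
\chi(B)\subseteq(\End W)[\tau].
$$
But $\chi(S(B))$ contains the entries of $u^{-1}$, and some entry of $\tau^{-1}b$ does not belong to $(\End W)[\tau]$. Thus $S(B)\not\subseteq B$.

Theorem \ref{thm:embedding}, applied to $B$, now gives $S(H_0)\not\subseteq B$, and so $S(H_0)\not\subseteq\langle H_0\rangle$. The same theorem, applied to $K=\langle H_0\rangle$, gives the last assertion.
\end{proof}

\begin{remark}\rm
The filtration of $H$ by the wedge powers of $\langle H_0\rangle$ is the standard filtration as defined in \cite{AC13}. Theorem \ref{thm:example} shows that \cite[Lemma 1.1]{AC13} becomes false if \eqref{eq:hyp} is simply omitted. By Theorem \ref{thm:embedding}, replacing $\langle H_0\rangle$ by $\langle H_0+S(H_0)\rangle$ is the smallest enlargement of the initial term for which the construction works for every (coquasi-)Hopf algebra.
\end{remark}

\end{document}
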